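\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Collision-free periodic brake orbits of the Newtonian $N$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Three gravitating bodies released from rest can come back to rest and repeat their motion forever. Thousands of such periodic brake orbits have been found numerically, but those known from existence proofs pass through collisions. Can $N$ bodies fall periodically without ever colliding, and for which masses?

We prove that the planar Newtonian $N$-body problem has collision-free periodic brake orbits for every $N\geq3$. When $N$ is large, there are infinitely many of them for almost every choice of positive masses, with no assumption of smallness or symmetry. They also exist for $N$ equal masses, for every large $N$. Each orbit is assembled by reflections from one arc that joins a state of rest to a mirror configuration. The proofs use no numerical computation.
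\end{abstract}
{\bf AMS classification number:} 70F10, 70F16, 70H12, 37N05, 34C25.

\section{Introduction}

The search for periodic motions of bodies dropped from rest goes back to Meissel, who expected in 1893 that the masses $3,4,5$, placed at the vertices of a $3$-$4$-$5$ triangle, would move periodically. The computations of Szebehely and Peters showed that they do not, but revealed a nearby periodic solution with a binary collision \cite{SP}. Montgomery \cite{Mo} surveys the subject.

A {\it brake orbit} is a solution for which all velocities vanish at some instant. It is periodic exactly when this happens a second time, and it then shuttles between two rest configurations. It is {\it collision-free} if no two bodies ever meet, so that it solves Newton's equations for all time without regularization. Two solutions are {\it similar} if they differ by a similarity of the plane, an affine change of time and a relabelling.

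Seifert \cite{Se} proved that a smooth potential well homeomorphic to a ball contains a periodic brake orbit. His theorem does not apply to the Newtonian well, which is singular and unbounded. Moeckel, Montgomery and Venturelli \cite{MMV} proved the existence of a periodic brake orbit in the isosceles three-body problem. Chen \cite{Ch1,Ch2} found infinitely many, and treated other symmetric subproblems with two degrees of freedom. These brake orbits contain regularized collisions and require some masses to be equal. A collision-free example with three bodies was found numerically by Standish \cite{St}, hundreds more by Li and Liao \cite{LL}, and thousands by Hristov, Hristova, Dmitra\v{s}inovi\'c and Tanikawa \cite{HH}. We know of no earlier proof that a collision-free periodic brake orbit exists, for any $N$ or any masses.

The usual way to add a body to a periodic solution is to replace one body by a tight circular binary (see \cite{Me,FG}). A brake orbit admits no such binary. A tight pair that starts from rest falls almost along a line, and it comes close to collision at every revolution. Only the torque of the other bodies keeps it apart, and the angular momentum produced by this torque can change sign.

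Our construction has two parts. First we find a solution with a star and two planets, in which one close encounter gives the planets the angular momentum needed to reach a mirror configuration. Then we split bodies into nearly rectilinear binaries, one at a time. The main point is a condition on the tidal field which allows all collisions to be avoided, and which still holds after a splitting.

\begin{theorem}\label{main}
There are constants $\varepsilon_0,\mu_0>0$ and $N_0$ with the following property. For $N\geq3$, let $\mathcal M_N\subset(0,\infty)^N$ be the set of masses for which the bodies can be divided into a single body of mass $M_1$ and two groups of total masses $M_2$ and $M_0$, with
\[
M_1<\mu_0M_2,\qquad M_2<\varepsilon_0M_0 .
\]
This set is open and nonempty, and $\mathcal M_N=(0,\infty)^N$ for $N\geq N_0$. For all masses in an open subset of full measure in $\mathcal M_N$, the planar $N$-body problem has a solution $q:\mathbf R\to\mathbf C^N$ such that:
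\begin{enumerate}
\item (Noncollision) $q_i(t)\neq q_j(t)$ for all $t$ and all $i\neq j$.
\item (Periodic free fall) $\dot q(0)=\dot q(2\pi)=0$ and $q(t+4\pi)=q(t)$.
\item (Symmetry) $q(-t)=q(t)$ and $q(2\pi-t)=\overline{q(t)}$.
\end{enumerate}
If $N\geq4$, then for almost all masses in $\mathcal M_N$ there are infinitely many pairwise non-similar solutions with these properties.
\end{theorem}

Equal masses could lie in the exceptional null set. A separate construction covers them.

\begin{theorem}\label{Main2}
There are constants $c>0$ and $N_1$ such that, for every $N\geq N_1$, the planar problem of $N$ equal masses has at least $cN/\log N$ pairwise non-similar collision-free periodic brake orbits. At every instant the bodies form two concentric regular $\lfloor N/2\rfloor$-gons, with one more body at the center when $N$ is odd.
\end{theorem}

\begin{remark}
We do not compute $N_0$ or $N_1$. The theorems leave open the case of a few bodies of comparable masses, and that of the exceptional masses. We expect the following.

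\medskip\noindent
{\bf Conjecture:} Collision-free periodic brake orbits exist for every $N\geq3$ and all positive masses.
\end{remark}

In section \ref{sec2} we reduce theorem \ref{main} to a three-body theorem and a splitting theorem. These are proved in sections \ref{sec3} and \ref{sec4}. Section \ref{sec5} contains the proof of theorem \ref{Main2}. Estimates for a close encounter and for the potential of two polygons are given in appendices A and B.

\section{Settings and Reduction of Main Theorem \ref{main}}\label{sec2}

We identify the plane with $\mathbf C$ and keep the center of mass at the origin. The equations of motion are
\begin{equation}\label{Newton}
\ddot q_i=F_i(q)=\sum_{j\neq i}\frac{m_j(q_j-q_i)}{|q_j-q_i|^3}.
\end{equation}
Analytic means real analytic, and $f\asymp g$ means that $f/g$ lies between two positive constants. An {\it arc} is a collision-free solution on $[0,\pi]$ with
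\begin{equation}\label{BC}
\dot q(0)=0,\qquad \Im q(\pi)=0,\qquad \Re\dot q(\pi)=0 .
\end{equation}
These are the natural boundary conditions for the action on paths with a free initial point and an endpoint in $\mathbf R^N$. The solutions $q(t)$ and $\overline{q(2\pi-t)}$ have the same data at $t=\pi$, and $q(t)$ and $q(-t)$ have the same data at $t=0$. Hence every arc extends to a solution with properties 1--3 of theorem \ref{main}. Extension by reflections is standard; see \cite{RO}, and \cite{OX} for its free boundary form with relabellings.

An arc is {\it nondegenerate} if the shooting map $q(0)\mapsto(\Im q(\pi),\Re\dot q(\pi))$ has invertible derivative there. Both its source and its target have dimension $2N-2$. A {\it family} consists of nondegenerate arcs $q(\cdot\,;m)$ that depend analytically on the masses $m$ in a nonempty connected open set $D\subset(0,\infty)^N$.

For $z=x+\ii y$ let $\chi(z)=\partial_x\partial_y|z|^{-1}=3xy/|z|^5$. The off-diagonal entry of the tidal tensor at body $j$, and its integral, are
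\[
\tau_j(t;m)=\sum_{l\neq j}m_l\,\chi(q_l-q_j),\qquad G_j(t;m)=\int_0^t\tau_j(s;m)\,ds .
\]
Note that $\tau_j(\pi;m)=0$.

\begin{definition}
Body $j$ is {\it divisible} in a family if for every $t\in[0,\pi]$ there is an $m\in D$ with $(G_j(t;m),\tau_j(t;m))\neq(0,0)$.
\end{definition}

By analyticity, such an $m$ can then be found in any nonempty open subset of $D$.

\begin{theorem}[Three bodies]\label{Thm:3}
There are $\varepsilon_0,\mu_0>0$ and a family of three-body arcs over
\[
\{(m_0,m_1,m_2): 0<m_1<\mu_0m_2,\ m_2<\varepsilon_0m_0\}
\]
in which the bodies $0$ and $2$ are divisible.
\end{theorem}

Given a body $j$ and $\nu\in(0,1)$, let $m^\nu$ be the vector of $N+1$ masses obtained from $m$ by replacing $m_j$ with $(1-\nu)m_j$ and adding $m_{N+1}=\nu m_j$.

\begin{theorem}[Splitting]\label{Thm:S}
Let $S$ be a set of divisible bodies in a family over $D$, and let $j\in S$. For almost every $(m,\nu)\in D\times(0,1)$ and every $\delta>0$, the vector $m^\nu$ lies in the domain of a family of $(N+1)$-body arcs in which all bodies of $S$ are divisible, and whose arc at $m^\nu$ satisfies
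\[
|q_{N+1}(0)-q_j(0)|<\delta\operatorname{diam}q(0).
\]
\end{theorem}

\begin{proof}[The proof of theorem \ref{main}]
Fix one of the finitely many divisions into groups. Start from theorem \ref{Thm:3}, with each group merged into one body. Then split off the members of the two groups one at a time by theorem \ref{Thm:S}, with $S=\{0,2\}$. At each stage the union of the domains of the families obtained is open, and countably many of these domains cover it. The map $(m,\nu)\mapsto m^\nu$ is a diffeomorphism, so it preserves null sets. After $N-3$ steps we have arcs on an open set of full measure.

If $N\geq4$, let $\delta\to0$ in the last step. A periodic brake orbit has at most two rest configurations, so this gives infinitely many non-similar orbits.

Finally, order the masses increasingly and fix an integer $K>1/\mu_0$. Take the lightest body, the next $K$ bodies, and the remaining ones. Then $M_1\leq M_2/K$ and $M_0\geq(N-K-1)M_2/K$. Hence $\mathcal M_N=(0,\infty)^N$ when $N>K+1+K/\varepsilon_0$.
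\end{proof}

We collect three tools. The first is the inverse function theorem in the following form. Suppose that a map has a nondegenerate zero, depending continuously on a parameter in a compact set. After a uniformly small $C^1$ perturbation there is a unique nearby zero. It is nondegenerate, and it is displaced by at most a constant times the size of the perturbation. It is analytic in the parameters if the perturbed map is.

The second is the Levi-Civita regularization of $\ddot z=-Mz/|z|^3+f$. Put $z=w^2$, $dt=|w|^2d\sigma$ and $h=\frac12|\dot z|^2-M/|z|$. With $'=d/d\sigma$,
\begin{equation}\label{LC}
w''=\tfrac12hw+\tfrac12|w|^2\bar wf,\qquad h'=2\Re(\overline{ww'}f),\qquad 2|w'|^2=M+h|w|^2 .
\end{equation}
The angular momentum, and the Runge--Lenz vector pointing to the apocenter, are
\begin{equation}\label{RL}
\ell=\Im(\bar z\dot z)=2\Im(\bar ww'),\qquad R=M\frac z{|z|}+\ii\ell\dot z=2w'^2-hw^2 .
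\end{equation}
They satisfy
\begin{equation}\label{dRL}
\dot\ell=\Im(\bar zf),\qquad \dot R=\ii\dot\ell\dot z+\ii\ell f .
\end{equation}
We also have
\begin{equation}\label{chi}
\chi(z)\,dt=-\tfrac32\Im(w^{-4})\,d\sigma .
\end{equation}
The third tool evaluates the integral of \eqref{chi} near a collision.

\begin{lemma}\label{pass}
Let $w(\sigma)=(\sigma-\sigma_0)u(\sigma)$ be holomorphic for $|\sigma|<2\delta$, where $\sigma_0\notin\mathbf R$, $|\sigma_0|\leq\delta/2$ and $C^{-1}\leq|u|\leq C$. Then for $s\in[-\delta,\delta]$,
\[
\int_{-\delta}^sw^{-4}d\sigma=-\frac1{3w'(\sigma_0)w(s)^3}+O(|w(s)|^{-2}),
\]
with a constant depending only on $C$ and $\delta$. In particular, the integral over $[-\delta,\delta]$ is $O(1)$.
\end{lemma}

\begin{proof}
Expanding $u^{-4}$ at $\sigma_0$ gives $w^{-4}=\sum_{j=1}^4c_j(\sigma-\sigma_0)^{-j}+O(1)$ on $[-\delta,\delta]$, with bounded $c_j$ and $c_4=u(\sigma_0)^{-4}$. Integrate each term, noting that the argument of $\sigma-\sigma_0$ varies by less than $\pi$. Then use $u(\sigma_0)=w'(\sigma_0)$ and $u(s)=u(\sigma_0)+O(|w(s)|)$.
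\end{proof}

\section{Proof of Theorem \ref{Thm:3}}\label{sec3}

Multiplying the masses by $\lambda$ and the positions by $\lambda^{1/3}$ preserves arcs. So we take $(m_0,m_1,m_2)=(1,\mu\eta^2,\eta^2)$ with $\eta$ small, and write
\[
z_i=q_i-q_0=x_i+\ii\eta y_i\qquad(i=1,2).
\]
The planets will pass each other at a distance of order $\eta$. Encounters of this kind belong to the theory of Poincar\'e's second species solutions; see \cite{Pe}.

\medskip\noindent{\bf Step 1. The radial limit.}
Let $r_1,r_2$ solve $\ddot r=-r^{-2}$, starting from rest at $r_1(0)=2^{1/3}$ and $r_2(0)=2$, and continued through collision by \eqref{LC}. Then $r_1$ vanishes at $\pi/2$ and is at rest again at $\pi$, while $r_2$ first vanishes at $\pi$.

On $[0,\pi/2]$ the difference $r_2-r_1$ is convex and increasing. On $[\pi/2,\pi]$ the function $r_1$ increases and $r_2$ decreases. Hence $r_1=r_2$ at exactly one time $t_c\in(\pi/2,\pi)$. Put
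\[
v_1=\dot r_1(t_c),\qquad v_2=-\dot r_2(t_c),\qquad v=v_1+v_2,\qquad \mu_0=\frac{v_1}{2v_2}.
\]
Since $v_i^2=2/r_i(t_c)-2/r_i(0)$, we have $0<v_1<v_2$. Fix $\pi/2<t_a<t_c<t_b<\pi$. In steps 2 to 4, all estimates are uniform for $\mu\in[0,\mu_0]$.

The transverse variational equation $\ddot y_i=-y_i/r_i^3$ has the general solution
\begin{equation}\label{var}
y_i=r_i\theta_i,\qquad \theta_i=\omega_i-L_i\dot r_i .
\end{equation}
The constants $L_i$ and $\omega_i$ are the linearizations of $\ell_i$ and $\Im R_i$. By \eqref{RL} they are preserved through a regularized collision.

\medskip\noindent{\bf Step 2. The shooting map.}
Release the bodies from $\xi=(x_1,x_2,y_1,y_2)(0)$, with $x_i(0)$ near $r_i(0)$ and $\theta_1^0>\theta_2^0$, where $\theta_i^0=y_i(0)/x_i(0)$.

On $[0,t_a]$ use $z_1=w^2$ and the Jacobi vector $Z_2=z_2-\frac{m_1}{1+m_1}z_1$. The acceleration of $Z_2$ is regular at $z_1=0$. So is the perturbing force on $z_1$, namely
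\begin{equation}\label{f1}
f=\eta^2\Big(\frac{z_2-z_1}{|z_2-z_1|^3}-\frac{z_2}{|z_2|^3}\Big).
\end{equation}
The regularized system is analytic and commutes with complex conjugation. After all imaginary parts are divided by $\eta$, it is therefore still analytic at $\eta=0$. There it consists of the two radial Kepler problems and their transverse variational equations.

On $[t_a,t_b]$ put $u=x_1-x_2$, $\beta=y_1-y_2$ and $(c_1,c_2)=(-1,\mu)$. By appendix A, the transition map is $O(\eta)$-close in $C^1$ to that of the same limit equations, with one change: when $u=0$, the velocity $\dot y_i$ jumps by $2c_i/(\dot u\beta)$.

After $t_b$ use $z_2=w^2$ and $Z_1=z_1-\frac{m_2}{1+m_2}z_2$. The scaled system is again analytic at $\eta=0$. Stop at the time $t_*$ when $\Re w=0$; this crossing is transversal in the time $\sigma$. At that moment evaluate
\[
\Phi_\eta(\xi,\mu)=\big(t_*-\pi,\ \Re\dot Z_1,\ \eta^{-1}\Im Z_1,\ \eta^{-1}\Im R_2\big).
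\]
There $\Im R_2=4\Re w'\Im w'$ and $\Re w'\neq0$. If $\Phi_\eta=0$ and $w\neq0$, then $z_2$ is real and $\dot z_2=2w'/\bar w$ is imaginary, so \eqref{BC} holds. The three stages together give $\Phi_\eta=\Phi_0+O(\eta)$ in $C^1$ with respect to $(\xi,\mu)$.

\medskip\noindent{\bf Step 3. A nondegenerate zero.}
The first two components of $\Phi_0$ depend only on $x_1(0),x_2(0)$. They vanish at $r_1(0),r_2(0)$, and their Jacobian there is triangular. It is invertible because the Kepler period has nonzero derivative with respect to the initial radius and $\ddot r_1(\pi)\neq0$.

Take these radii and put $b=\theta_1^0-\theta_2^0$ and $\kappa=2/(vb)$. Before the encounter $L_i=0$. At the encounter $\theta_i$ is continuous and $L_i$ jumps to $c_i\kappa$. By \eqref{var}, the last two components of $\Phi_0$ are
\[
r_1(\pi)\,(\theta_1^0-\kappa v_1),\qquad \theta_2^0-\mu\kappa v_2 .
\]
They vanish when
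\[
\theta_1^0=\kappa v_1,\qquad\theta_2^0=\mu\kappa v_2,\qquad \kappa=\Big(\frac2{v(v_1-\mu v_2)}\Big)^{1/2}.
\]
Apart from the factor $r_1(\pi)$, their Jacobian determinant in $(\theta_1^0,\theta_2^0)$ is $1+\kappa(v_1-\mu v_2)/b=2$.

Hence, for $0<\eta<\eta_0$, the map $\Phi_\eta$ has a nondegenerate zero within $O(\eta)$ of this one, analytic in $(\eta,\mu)$. In the limit,
\begin{equation}\label{angles}
\theta_1(t)=\kappa\,\dot r_1(\max(t,t_c)),\qquad \theta_2(t)=-\mu\kappa\,\dot r_2(\max(t,t_c)).
\end{equation}
For $\mu>0$ both are positive on $[0,\pi)$.

\medskip\noindent{\bf Step 4. Noncollision.}
The planets miss each other because $\beta>0$ at the encounter. By \eqref{dRL} and \eqref{f1}, uniformly on $[0,t_a]$,
\begin{equation}\label{l1}
\eta^{-3}\ell_1(t)\longrightarrow-b\int_0^tr_1r_2\big((r_2-r_1)^{-3}-r_2^{-3}\big)\,ds .
\end{equation}
Thus $|\ell_1|\asymp\eta^3$ near $t=\pi/2$, and planet 1 misses the star.

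As a function of $(\xi,\mu)$, the quantity $\ell_2(t_*)/\eta$ is $O(\eta)$-close in $C^1$ to its limit. It vanishes identically for $\mu=0$, when $z_2$ is a Kepler motion starting from rest. Therefore
\begin{equation}\label{l2}
\ell_2(\pi)=\eta\mu(\kappa+O(\eta)),
\end{equation}
and planet 2 misses the star for $\mu>0$.

So, for small $\eta_0$, we have arcs. The map $\Phi_\eta$ is a smooth function of the state at time $\pi$, and this function vanishes on the subspace $\Im q=0$, $\Re\dot q=0$. A kernel vector of the derivative of the shooting map would thus be a kernel vector of $D_\xi\Phi_\eta$. Hence the arcs are nondegenerate. They form the required family, with $\varepsilon_0=\eta_0^2$.

\medskip\noindent{\bf Step 5. Divisibility.}
Fix $\mu\in(0,\mu_0)$ and $t\in[0,\pi]$, and let $\eta\to0$. We have
\[
\tau_0=\mu\eta^2\chi(z_1)+\eta^2\chi(z_2),\qquad \tau_2=\chi(z_2)+\mu\eta^2\chi(z_1-z_2).
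\]
By \eqref{angles},
\[
\frac{\tau_0}{\eta^3}\to\frac{3\mu\theta_1}{r_1^3}+\frac{3\theta_2}{r_2^3}>0\quad(t\neq\tfrac\pi2,\pi),\qquad
\frac{\tau_2}{\eta}\to\frac{3\theta_2}{r_2^3}>0\quad(t\neq t_c,\pi).
\]
Three times remain. Lemma \ref{pass} applies, with uniform constants, to the passage of each planet near the star. Indeed, $w$ solves an analytic system, so it converges on a fixed complex disc to a function with one simple zero.

{\it Body 2 at $t=t_c$.} We have
\[
G_2(t_c)=O(\eta)+3\mu\eta^3\int_0^{t_c}\frac{u\beta\,dt}{(u^2+\eta^2\beta^2)^{5/2}},\qquad u(t_c)=O(\eta).
\]
Take a sequence along which $u(t_c)/\eta\to s_0$, and substitute $u=\eta s$ near the encounter. By dominated convergence, with $\beta_c=b\,r_1(t_c)$,
\[
G_2(t_c)\longrightarrow\frac{3\mu}v\int_{-\infty}^{s_0}\frac{s\beta_c\,ds}{(s^2+\beta_c^2)^{5/2}}=-\frac{\mu\beta_c}{v(s_0^2+\beta_c^2)^{3/2}}\neq0 .
\]
The same substitution gives $\eta^2\int_0^\pi|\chi(z_1-z_2)|\,dt=O(1)$.

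{\it Both bodies at $t=\pi$.} Write $z_2=w^2$. At $t=\pi$ the value of $w$ is imaginary, that of $w'$ is real, and $|w|\asymp\eta$ by \eqref{l2}. By \eqref{chi} and lemma \ref{pass}, the integral $J=\int_0^\pi\chi(z_2)\,dt$ satisfies $|J|\asymp\eta^{-3}$. The same lemma gives $\int_0^\pi\chi(z_1)\,dt=O(1)$. Hence $G_2(\pi)=J+O(1)$ and $G_0(\pi)=\eta^2(J+O(1))$ are nonzero.

{\it Body 0 at $t=\pi/2$.} Suppose that $G_0$ and $\tau_0$ both vanish there for all small $\eta$. Then $\chi(z_1(\pi/2))$ is negative and $O(\eta)$, and $\int_0^{\pi/2}\chi(z_1)\,dt=O(\eta)$. Write $z_1=w^2$ and evaluate at $t=\pi/2$, where $w\to0$ and $|w'|\asymp1$. By \eqref{chi} and lemma \ref{pass},
\[
\Im\frac1{w^4}=O(|w|^2),\qquad \Im\frac1{w'w^3}=O(|w|^{-2}).
\]
So the arguments of $w^4$ and $w'w^3$ lie within $O(|w|)$ of $\pi\mathbf Z$. The same holds for their quotient $w'/w$, which means that $\ell_1=O(|w|^2)$.

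By \eqref{l1}, $1/|w|=O(\eta^{-3/2})$, and hence $\ell_1\dot z_1=O(\eta^{3/2})$. On the other hand, $\Re R_1\to1$ and $\Im R_1/\eta\to\theta_1^0>0$. By \eqref{RL}, $z_1$ lies in the open first quadrant. Then $\chi(z_1)>0$, a contradiction. \qed

\section{Proof of Theorem \ref{Thm:S}}\label{sec4}

It suffices to treat $m$ in a closed ball $\mathcal B\subset D$. We allow $\nu\in[0,1]$, and all estimates are uniform on $\mathcal B\times[0,1]$. Write $q$ for the given $N$-body arc, and put $M=m_j$, $\tau=\tau_j$ and $G=G_j$.

Let $X$ be the configuration of $N$ bodies in which the new pair is replaced by its center of mass $X_j$. Its two members are at $X_j-\nu z$ and $X_j+(1-\nu)z$. With $U(\cdot)=\sum_{l\neq j}m_l/|\cdot-X_l|$, the equations are
\begin{equation}\label{split}
\ddot X=F(X)+O(|z|^2),\qquad \ddot z=-\frac{Mz}{|z|^3}+f,
\end{equation}
\[
f=\nabla U(X_j+(1-\nu)z)-\nabla U(X_j-\nu z).
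\]
The term $O(|z|^2)$ is analytic and vanishes for $\nu=0$.

\medskip\noindent{\bf Step 1. Regularized solutions.}
Let $k$ be a large even integer and $a=(M/k^2)^{1/3}$. Apply \eqref{LC} to $z/a=w^2$ in the time $kt$. Put $\alpha=-1/(2h)$, $dE=\alpha^{-1/2}d\sigma$, $p=dw/dE$ and $g=f/a$. Then
\[
\alpha=\tfrac12|w|^2+2|p|^2,\qquad \frac{dt}{dE}=\frac{\alpha^{1/2}|w|^2}k,\qquad \frac{dp}{dE}=-\frac w4+\frac P{k^2},
\]
where
\[
P=\alpha\big(\tfrac12|w|^2\bar wg+2\Re(\overline{wp}\,g)\,p\big).
\]
The function $g$ is analytic in $(w,X,a)$, also at $a=0$. Introduce $A,B\in\mathbf C$ by
\[
w=A\cos\tfrac E2+B\sin\tfrac E2,\qquad 2p=-A\sin\tfrac E2+B\cos\tfrac E2 .
\]
Then $\alpha=\frac12(|A|^2+|B|^2)$ and
\begin{equation}\label{AB}
\frac{dA}{dE}=-\frac{2P}{k^2}\sin\tfrac E2,\qquad \frac{dB}{dE}=\frac{2P}{k^2}\cos\tfrac E2 .
\end{equation}
Thus $Y=(A,B,t,X,\dot X)$ satisfies
\begin{equation}\label{slow}
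\frac{dY}{dE}=\frac{\alpha^{1/2}|w|^2}k\,\big(0,0,1,\dot X,F(X)\big)+O(k^{-2}),
\end{equation}
where the error bound also holds for derivatives in $Y$.

The mean of $|w|^2$ over $E$ is $\alpha$. Subtract from $Y$ the periodic primitive of the oscillating part of the main term in \eqref{slow}, and apply Gronwall's inequality. For $0\leq E\leq k\pi+1$, the solution and its derivative in the initial data are then within $O(1/k)$ of those of the averaged system. In that system $A,B$ are constant, $t=\alpha^{3/2}E/k$, and $X(t)$ solves \eqref{Newton}.

Start from $Y=(A_0,0,0,X_0,0)$, a state of rest. At $E=k\pi+e$ impose
\[
t=\pi,\qquad \Im w=0,\qquad\Re p=0,\qquad \Im X=0,\qquad\Re\dot X=0 .
\]
The unknowns are $(A_0,e,X_0)$. Up to constant factors and an error $O(1/k)$ in $C^1$, the first three equations are
\[
(|A_0|^2/2)^{3/2}=1,\qquad \Im A_0\cos\tfrac e2=0,\qquad \Re A_0\sin\tfrac e2=0 .
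\]
The other two are the $N$-body shooting equations at time $\pi(|A_0|^2/2)^{3/2}$. This limit system has the zero $(\sqrt2,0,q(0))$, with a block triangular and invertible derivative. So for large $k$ there is a nondegenerate zero within $O(1/k)$ of it, analytic in $(m,\nu)$ near $\mathcal B\times[0,1]$. For $\nu=0$ we have $X=q$, by local uniqueness.

Since $w=\sqrt2\cos\frac E2+O(1/k)$ in $C^1$, the function $\Re w$ has one simple zero $E_n=n\pi+O(1/k)$ for each odd $n$ with $0<n<k$, and no others. The functions
\[
d_n(m,\nu)=\Im w(E_n)
\]
are analytic. If none of them vanishes, the solution is collision-free. The changes of variables are then local diffeomorphisms, so for $0<\nu<1$ we have a nondegenerate arc.

\medskip\noindent{\bf Step 2. The angular momentum at the pericenters.}
Let $\tilde\tau=\partial_x^2\partial_yU(q_j)$, evaluated along $X=q$, and let $\tilde G=\int_0^t\tilde\tau\,ds$. We claim that the angular momentum $\ell=\Im(\bar z\dot z)$ satisfies
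\begin{equation}\label{key}
\frac{\ell(E_n)}{a^2}=\frac52\,G\Big(\frac{n\pi}k\Big)+\frac{35}{16}(1-2\nu)\,a\,\tilde G\Big(\frac{n\pi}k\Big)+O(k^{-4/3}).
\end{equation}
What matters is that the error is much smaller than the time $2\pi/k$ between pericenters.

We use the following consequence of integration by parts. Suppose that a smooth function is odd and $2\pi$-periodic in $E$, and otherwise depends on bounded variables whose $E$-derivatives are $O(1/k)$. Then its integral over an interval of length $O(k)$ is $O(1)$. By \eqref{AB} and \eqref{slow}, both $Y$ and $kB$ are such variables.

By \eqref{split}, $X$ is within $O(a^2)$, in $C^1$, of the $N$-body solution with the same initial data. So the shooting map at $X_0$ is $O(a^2)$. Nondegeneracy gives $X(t)=q(t)+O(a^2)$.

Replacing $(w,p)$ by $(\sqrt2\cos\frac E2,-\frac1{\sqrt2}\sin\frac E2)$ changes $P\sin\frac E2$ by $O(1/k)$, and makes it odd and $2\pi$-periodic in $E$. Hence $A=A_0+O(k^{-2})$, and
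\[
|w|^2=\tfrac12|A_0|^2(1+\cos E)+\Re(A_0\bar B)\sin E+O(k^{-2}).
\]
Integrating gives $kt=(|A_0|^2/2)^{3/2}(E+\sin E)+O(1/k)$. Since $e=O(1/k)$, the end conditions $t=\pi$ and $\Im w=0$ now give $A=\sqrt2+O(k^{-2})$. Put $t_0=(E+\sin E)/k$. Up to errors $O(k^{-2})$,
\begin{equation}\label{exp}
t=t_0,\qquad \frac za=1+\cos E+\sqrt2B\sin E,\qquad k\frac{dt}{dE}=1+\cos E+\sqrt2\,\Re B\sin E .
\end{equation}

Insert this in $\dot\ell=\Im(\bar zf)$, with
\[
f=D^2U\,z+\tfrac12(1-2\nu)D^3U(z,z)+O(a^3).
\]
We obtain
\[
\frac k{a^2}\frac{d\ell}{dE}=(1+\cos E)^3\tau(t_0)+\tfrac12(1-2\nu)a(1+\cos E)^4\tilde\tau(t_0)+\frac Qk+O(a^2).
\]
Here $Q=Q(E,t_0,kB)$ is odd and $2\pi$-periodic in its first argument, so it contributes $O(k^{-2})$ to $\ell/a^2$. Define an even $2\pi$-periodic function $\rho$ by $\rho(E+\sin E)=1+\cos E$. Then
\[
\frac{\ell(E_n)}{a^2}=\int_0^{n\pi/k}\Big(\rho(kt)^2\tau(t)+\tfrac12(1-2\nu)a\,\rho(kt)^3\tilde\tau(t)\Big)dt+O(a^2).
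\]
The means of $\rho^2$ and $\rho^3$ are $5/2$ and $35/8$. The primitives of $\rho^2-5/2$ and $\rho^3-35/8$ that vanish at $0$ are odd and periodic. So they vanish on $\pi\mathbf Z$ and have mean zero. Two integrations by parts replace $\rho^2$ and $\rho^3$ by their means, with error $O(k^{-2})$. This proves \eqref{key}.

\medskip\noindent{\bf Step 3. The choice of $k$.}
By divisibility and compactness, there is a finite set $\mathcal F\subset\mathcal B$ such that for each $t\in[0,\pi]$ some $m\in\mathcal F$ has $(G,\tau)(t;m)\neq(0,0)$. We may discard any $m$ for which $\tau(\cdot\,;m)$ vanishes identically.

Let $\mathcal T$ be the finite set of all zeros in $[0,\pi]$ of the functions $G(\cdot\,;m)$ and $\tau(\cdot\,;m)$, for $m\in\mathcal F$. Let $\Gamma$ be the finite set of numbers
\[
\gamma=\frac78\,m_j^{1/3}\,\frac{\tilde G(t;m)}{\tau(t;m)},
\]
where $m\in\mathcal F$ and $t$ is a simple zero of $G(\cdot\,;m)$. There is a sequence of integers $k\to\infty$ with
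\begin{equation}\label{dir}
kt\to0,\qquad k^{1/3}\gamma\to0\pmod{2\pi}\qquad(t\in\mathcal T,\ \gamma\in\Gamma).
\end{equation}
Indeed, the integers that meet the first requirement to a given accuracy have bounded gaps, because rotations of a torus are uniformly recurrent. By Dirichlet's theorem there are arbitrarily large $x$ with every $x\gamma$ as close to $2\pi\mathbf Z$ as we wish. Choose $k$ within a bounded distance of $x^3$, so that $k^{1/3}-x\to0$. Since $\pi\in\mathcal T$, the large $k$ in this sequence are even. From now on $k$ is one of them.

We claim that no $d_n(\cdot,0)$ vanishes identically on $\mathcal B$. Otherwise, along a subsequence, this happens for odd numbers $n$ with $n\pi/k\to t_*$. Choose $m\in\mathcal F$ with $(G,\tau)(t_*;m)\neq(0,0)$. At a collision $\ell=0$. So \eqref{key} shows first that $t_*$ is a zero of $G(\cdot\,;m)$, necessarily simple, and then that
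\[
\frac{n\pi}k=t_*-\gamma k^{-2/3}+O(k^{-4/3})
\]
with $\gamma\in\Gamma$. By \eqref{dir}, $n\pi\to0$ modulo $2\pi$. This is impossible for odd $n$.

Thus each $d_n$ vanishes only on a null set. Almost every $(m,\nu)$ gives an arc for all large $k$ in the sequence, and $|z(0)|=O(a)\to0$.

\medskip\noindent{\bf Step 4. Divisibility is inherited.}
Fix $k$. Let $C$ be a component of the subset of $\operatorname{int}\mathcal B\times(0,1)$ where no $d_n$ vanishes. It defines a family, whose tidal functions we mark with a hat. Suppose that $\hat\tau_l(t)$ and $\hat G_l(t)$ vanish on $C$, for some $l\in S$ and some $t$.

Take any $m$ in the projection of $C$ for which all $d_n(m,0)\neq0$. By step 3, such $m$ form a nonempty open set. We shall show that $\tau_l(t;m)=G_l(t;m)=0$, which contradicts the divisibility of $l$. Let $I$ be an open interval with $\{m\}\times I\subset C$. We continue from $I$ to $\nu=0$, across the values of $\nu$ that give collisions.

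Time is strictly increasing in $E$. So the analytic set $\Sigma$ of pairs $(E,\nu)$ at which time equals $t$ is the graph of a continuous function $E(\nu)$. By Puiseux's theorem, a plane analytic curve is locally a finite union of analytically parametrized branches, each leaving the point along two half-branches. A graph has only two half-branches. Hence $\Sigma$ has an analytic parametrization near each of its points. It follows that an analytic function of $(E,\nu)$ that vanishes on the part of $\Sigma$ over $I$ vanishes on all of $\Sigma$.

If $l\neq j$, apply this to $\hat\tau_l$ and $\hat G_l$. They are analytic in $(E,\nu)$, and they equal $\tau_l$ and $G_l$ at $\nu=0$. This settles that case.

If $l=j$, apply it to the analytic function $|w|^{10}\hat\tau_j$. At $\nu=0$ we have $w\neq0$ and $\hat\tau_j=\tau$, so $\tau(t;m)=0$. This holds on an open set of $m$, hence on $D$. Therefore $t\in\mathcal T$. By \eqref{exp} and \eqref{dir}, $E(\nu)$ stays close to a point of $2\pi\mathbf Z$, far from the pericenters, and is analytic on $[0,1]$. By \eqref{chi},
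\[
\hat G_j(t)=G^{\rm ext}(\nu)-\frac32\,\nu k\,\Im\int_0^{E(\nu)}\alpha^{1/2}w^{-4}\,dE\qquad(\nu\in I).
\]
Here $G^{\rm ext}$ is the contribution of the bodies outside the pair. It is analytic on $[0,1]$, and $G^{\rm ext}(0)=G(t;m)$.

The system \eqref{slow} is analytic, with right side $O(1/k)$ also for complex $E$ with $|\Im E|\leq1$. So $w$ and $\alpha^{1/2}$ extend holomorphically to these $E$, and $w=\sqrt2\cos\frac E2+O(1/k)$ there. By Rouch\'e's theorem, $w$ has one simple zero near each odd multiple of $\pi$ and no others. For $\nu\in I$ these zeros are not real, so the same ones lie in the upper half-plane throughout $I$.

The last integral equals the integral along a path above all the zeros, plus $2\pi\ii$ times the residues at the zeros just selected. Each of these terms is analytic for all $\nu\in[0,1]$, since a residue is an integral over a fixed circle. Thus $\hat G_j(t)$ extends analytically from $I$ to $[0,1]$. Because of the factor $\nu$, the extension equals $G(t;m)$ at $\nu=0$. It vanishes on $I$, so $G(t;m)=0$. \qed

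\section{Equal Masses and Proof of Theorem \ref{Main2}}\label{sec5}

Let $n=\lfloor N/2\rfloor$ and $\zeta=e^{2\pi\ii/n}$. Put the bodies at $\zeta^jz_1$ and $\zeta^jz_2$, $0\leq j<n$, and one at the origin if $N$ is odd. (See \cite{Pd} for other motions of two polygons.) By scaling, let the common mass be
\[
m=\Big(N-2n+\frac14\sum_{j=1}^{n-1}\frac1{\sin(\pi j/n)}\Big)^{-1},\qquad\text{so that}\quad\varepsilon:=nm\asymp\frac1{\log n}.
\]
Newton's equations reduce to
\[
\ddot z_i=-\frac{z_i}{|z_i|^3}+\nabla_{z_i}W,\qquad W=m\sum_{j=0}^{n-1}\frac1{|z_1-\zeta^jz_2|}.
\]
Write $z_i=\rho_ie^{\ii\theta_i}$, $\lambda=\log(\rho_1/\rho_2)$ and $\gamma=n(\theta_1-\theta_2)$. For a solution starting from rest, $\ell:=\ell_1=-\ell_2$, and $\dot\gamma=n\ell(\rho_1^{-2}+\rho_2^{-2})$.

Where $|\rho_1-\rho_2|$ is bounded below, $W$ and $\nabla W$ are $O(\varepsilon)$. Appendix B shows that, under the condition
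\begin{equation}\label{star}
\cos\gamma\leq\tfrac12\quad\text{or}\quad n|\lambda|\geq1,
\end{equation}
we have
\begin{equation}\label{W}
0<W\leq\frac C{\sqrt{\rho_1\rho_2}},\qquad \dot\ell=-\frac{\varepsilon\sin\gamma}{\sqrt{\rho_1\rho_2}}\,K_n,\qquad 0<K_n\leq Cn(1+n|\lambda|)e^{-n|\lambda|},
\end{equation}
and
\begin{equation}\label{low}
K_n\geq\frac{cn\,e^{-n|\lambda|}}{1+n|\lambda|}\qquad\text{if also }|\lambda|\leq1 .
\end{equation}

Release the bodies from $z_1=\varrho e^{\ii\gamma_0/n}$ and $z_2=2$, where
\[
|\varrho-2^{1/3}|\leq\delta_0,\qquad \pi/2\leq\gamma_0\leq\gamma_1 .
\]
The constant $\gamma_1<\pi$ is chosen below. Let $r_1,r_2,t_c,v_1,v_2$ be as in step 1 of section \ref{sec3}, but now with $r_1(0)=\varrho$. Fix $\delta_0$ so small that there is still one transversal crossing, that $\dot r_1(\pi)$ has the sign of $\varrho-2^{1/3}$, and that
\begin{equation}\label{gap}
v_2-v_1+\dot r_1(\pi)>0 .
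\end{equation}
Limits as $n\to\infty$ are uniform on this rectangle of initial data.

\medskip\noindent{\bf Step 1. Before the crossing.}
Regularize $z_1$ by \eqref{LC}. Up to any fixed time before $t_c$ the perturbation is $O(\varepsilon)$, so the motion converges to $(r_1,r_2)$. By \eqref{W}, $\dot\ell/\rho_1$ is exponentially small in $n$. By \eqref{dRL}, so are $\ell$ and the changes of $R_1$ and $R_2$. By \eqref{RL}, $\gamma$ stays exponentially close to $\gamma_0$ modulo $2\pi$ wherever $\rho_1$ is bounded below.

Initially $|\lambda|<1$. Until $|\lambda|$ reaches $2$, we have $\dot\ell<0$, and by \eqref{low} the value of $\ell$ falls below $-c\varepsilon e^{-n}$. While $|\lambda|\geq2$, we have $\dot\ell=O(\varepsilon n^2e^{-2n})$. So $\ell\neq0$ during the whole passage near the origin, and $z_1$ does not vanish.

\medskip\noindent{\bf Step 2. The crossing.}
Here $W$ is not small, and we use the energy instead. Fix a small $\delta>0$ and follow the solution from $\lambda=-\delta$ to $\lambda=\delta$. Assume for the moment that \eqref{star} holds and that $|\ell|\leq\sqrt\varepsilon$. Let $H$ be the energy of the reduced system, $I=\rho_1^2+\rho_2^2$ and $V=\rho_1^{-1}+\rho_2^{-1}+W$. Then
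\[
\ddot I=4H+2V,\qquad \frac{(\rho_1\rho_2\dot\lambda)^2}I=2H+2V-\frac{\dot I^2}{4I}-\ell^2(\rho_1^{-2}+\rho_2^{-2}).
\]
The first identity shows that $I$ and $\dot I$ change little in a short time. The right side of the second, without the term $2W$, therefore stays near its positive limiting value at $t_c$. Since $0<W\leq C$, we get $\dot\lambda\asymp1$, and the crossing takes time $O(\delta)$.

Integrate \eqref{W} in $\lambda$. This gives $\ell=O(\varepsilon)$ throughout. For $\lambda\leq0$ it gives $\ell=O(\varepsilon e^{-n|\lambda|/2})$, up to an exponentially small term. Hence $\gamma$ changes by $O(\varepsilon)$ before $\lambda=0$, and by $O(\sqrt\varepsilon)$ before $n\lambda=\varepsilon^{-1/2}$. By continuity, both assumptions hold during the whole crossing. In particular the polygons do not collide.

Outside the window $n|\lambda|\leq\varepsilon^{-1/2}$, the total variation of $\ell$ is $o(\varepsilon)$. Inside it $\gamma=\gamma_0+o(1)$. Let $\ell_*$ be the value of $\ell$ at the end of this window. By \eqref{W} and \eqref{low},
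\begin{equation}\label{kick}
-\ell_*\asymp\varepsilon\sin\gamma_0
\end{equation}
for large $n$, with constants independent of $\gamma_1$.

At $\lambda=\delta$ we have $W\to0$ again. The two identities show that $\rho_i,\dot\rho_i$ are then within $O(\delta)+o(1)$ of $r_i(t_c),\dot r_i(t_c)$. Since $\delta$ is arbitrary, the motion converges to $(r_1,r_2)$ after the crossing as well.

\medskip\noindent{\bf Step 3. The mirror configuration.}
Fix $t_b\in(t_c,\pi)$, and after $t_b$ write $z_2=w^2$. Let $T$ be the time of the pericenter of $z_2$. It is given by a simple zero of $\Re(\bar ww')$. So $T$ is continuous in the initial data, and $T\to\pi$. After the crossing the torque is exponentially small. Thus $\ell=\ell_*+o(\varepsilon)\neq0$, and there is no collision on $[0,T]$.

Now take all arguments close to $0$. Integrate $\dot\theta_i=\ell_i/\rho_i^2$, using $r_i^{-2}=-\ddot r_i$. This gives
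\[
\theta_1(T)=\frac{\gamma_0}n+\ell_*\big(v_1-\dot r_1(\pi)\big)+o(\varepsilon),\qquad
\theta_2(t_b)=\ell_*\big(v_2+\dot r_2(t_b)\big)+o(\varepsilon).
\]
By \eqref{RL}, $\arg R_2(t_b)=\ell_*v_2+o(\varepsilon)$. By \eqref{dRL}, $R_2$ changes by $O(\varepsilon^2)$ on $[t_b,T]$. Since $1/n=o(\varepsilon)$,
\[
\Theta:=\theta_1(T)-\arg R_2(T)=-\ell_*\big(v_2-v_1+\dot r_1(\pi)\big)+o(\varepsilon).
\]
By \eqref{gap} and \eqref{kick}, $c_1\varepsilon\sin\gamma_0\leq\Theta\leq c_2\varepsilon\sin\gamma_0$ for large $n$, with $c_1,c_2>0$ independent of $\gamma_1$.

Choose $\gamma_1$ with $c_2\sin\gamma_1<c_1/2$. Then $\Theta\geq c_1\varepsilon$ on the side $\gamma_0=\pi/2$ of the rectangle, and $\Theta<c_1\varepsilon/2$ on the side $\gamma_0=\gamma_1$. On the other two sides $\dot\rho_1(T)$ has opposite signs. By the Poincar\'e--Miranda theorem, for every integer $p$ with $c_1\varepsilon/2<p\pi/n<c_1\varepsilon$ there are initial data with
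\[
\dot\rho_1(T)=0,\qquad\Theta=p\pi/n .
\]

Rotate the plane so that $z_1(T)$ is real. At a pericenter $z_2$ is a real multiple of $R_2$, so $\overline{z_2(T)}=\zeta^pz_2(T)$. Both velocities are perpendicular to their radii. The function $W$ is invariant under conjugation and under $z_2\mapsto\zeta z_2$. By uniqueness,
\[
z_1(2T-t)=\overline{z_1(t)},\qquad z_2(2T-t)=\zeta^{-p}\,\overline{z_2(t)} .
\]
The bodies are at rest again at time $2T$, and the solution is collision-free with period $4T$.

The number of admissible $p$ is of order $n\varepsilon\asymp N/\log N$. Different $p$ give different pairs $(\varrho,\gamma_0)$, and hence non-similar rest configurations. Each orbit has at most two rest configurations, so theorem \ref{Main2} follows. \qed

\section*{Appendix A: The Encounter of the Two Planets}

We use the notation of section \ref{sec3}. On $[t_a,t_b]$ the equations are
\[
\ddot x_i=-x_i^{-2}+c_iH+O(\eta^2),\qquad \ddot y_i=-y_ix_i^{-3}+c_iK+O(\eta^2),
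\]
where
\[
H=\frac{\eta^2u}{(u^2+\eta^2\beta^2)^{3/2}},\qquad K=\frac{\eta^2\beta}{(u^2+\eta^2\beta^2)^{3/2}} .
\]
The remainders are $\eta^2$ times analytic functions. Away from $u=0$ the system is analytic at $\eta=0$. So it is enough to treat a fixed small interval $|u|\leq u_0$, on which the limit solution has $\dot u>0$ and $\beta>0$.

Take $u$ as the independent variable, and include $t$ and $\mu$ in the state. Put
\[
\Lambda=\frac u{\beta\sqrt{u^2+\eta^2\beta^2}},\qquad p_i=\dot y_i-\frac{c_i\Lambda}{\dot u}.
\]
Since $\partial_u\Lambda=K$, replacing $\dot y_i$ by $p_i$ removes $K$ from the equations. The new right side is a polynomial in $\Lambda$, $\partial_\beta\Lambda$ and $H$, with coefficients analytic in $u$, the state and $\eta$. With $s=u/(\eta\beta)$,
\[
\Lambda=\frac1\beta\,\frac s{\sqrt{1+s^2}},\qquad H=\frac1{\beta^2}\,\frac s{(1+s^2)^{3/2}} .
\]
Hence $\Lambda-\beta^{-1}\operatorname{sgn}u$ and $H$, together with their $\beta$-derivatives up to order three, are bounded by $C/(1+u^2/\eta^2)$. This bound has integral $O(\eta)$ in $u$.

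Apply Gronwall's inequality to the system and to its variational equation. The solutions and their derivatives in the initial state are uniformly within $O(\eta)$ of those of the system with $H=0$ and $\Lambda=\beta^{-1}\operatorname{sgn}u$. In that system $p_i$ is continuous, so $\dot y_i$ jumps by $2c_i/(\dot u\beta)$ at $u=0$. This is the assertion used in section \ref{sec3}. It also shows that $x_i$, $\dot x_i$ and $y_i$ converge uniformly at the rate $O(\eta)$.

\section*{Appendix B: The Potential of Two Regular Polygons}

For $\lambda\neq0$, Heine's classical expansion reads
\[
\frac1{\sqrt{2\cosh\lambda-2\cos\psi}}=\frac1\pi\sum_{l\in\mathbf Z}e^{\ii l\psi}\int_{|\lambda|}^\infty\frac{e^{-|l|s}\,ds}{\sqrt{2\cosh s-2\cosh\lambda}} .
\]
We have $|z_1-\zeta^jz_2|^2=\rho_1\rho_2(2\cosh\lambda-2\cos\psi_j)$, with $\psi_j=(\gamma-2\pi j)/n$. Summing over $j$ keeps only the $l$ divisible by $n$, and gives
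\[
W=\frac\varepsilon{\pi\sqrt{\rho_1\rho_2}}\int_{|\lambda|}^\infty\frac{\sinh ns}{\cosh ns-\cos\gamma}\,\frac{ds}{\sqrt{2\cosh s-2\cosh\lambda}} .
\]
By continuity this also holds at $\lambda=0$ if $\cos\gamma\neq1$. Integral representations of this type were used for polygons by Bang and Elmabsout \cite{BE}. Since $\dot\ell=n\,\partial_\gamma W$, the torque formula in \eqref{W} holds with
\[
K_n=\frac n\pi\int_{|\lambda|}^\infty\frac{\sinh ns}{(\cosh ns-\cos\gamma)^2}\,\frac{ds}{\sqrt{2\cosh s-2\cosh\lambda}} .
\]

Under \eqref{star} we have $\cosh ns-\cos\gamma\asymp\cosh ns$. Also $2\cosh s-2\cosh\lambda\geq s^2-\lambda^2$, and the two sides are comparable for bounded $s$. Put $x=ns$ and $x_0=n|\lambda|$. Then
\[
K_n\leq Cn\int_{x_0}^\infty\frac{xe^{-x}\,dx}{\sqrt{x^2-x_0^2}}\leq C'n(1+x_0)e^{-x_0}.
\]
Keeping only $x_0+1\leq x\leq x_0+2$ in the integral for $K_n$ gives \eqref{low}.

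Finally, under \eqref{star}, the $j$-th nearest of the points $\zeta^lz_2$ is at distance at least $cj\sqrt{\rho_1\rho_2}/n$ from $z_1$. Hence
\[
W\leq\frac{Cmn\log n}{\sqrt{\rho_1\rho_2}}\leq\frac{C'}{\sqrt{\rho_1\rho_2}},
\]
which completes the proof of \eqref{W}.

\begin{thebibliography}{99}
\bibitem{BE} D. Bang and B. Elmabsout, Representations of complex functions, means on the regular $n$-gon and applications to gravitational potential, J. Phys. A 36 (2003).
\bibitem{Ch1} N.-C. Chen, Periodic brake orbits in the planar isosceles three-body problem, Nonlinearity 26 (2013).
\bibitem{Ch2} N.-C. Chen, Symmetric periodic orbits in three sub-problems of the $N$-body problem, Discrete Contin. Dyn. Syst. Ser. B 19 (2014).
\bibitem{FG} M. Fontaine and C. Garc\'ia-Azpeitia, Braids of the $N$-body problem by cabling a body in a central configuration, arXiv:1906.07702.
\bibitem{HH} I. Hristov, R. Hristova, V. Dmitra\v{s}inovi\'c and K. Tanikawa, Three-body periodic collisionless equal-mass free-fall orbits revisited, Celest. Mech. Dyn. Astron. 136 (2024).
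\bibitem{LL} X. Li and S. Liao, Collisionless periodic orbits in the free-fall three-body problem, New Astronomy 70 (2019).
\bibitem{Me} K. R. Meyer, Periodic Solutions of the $N$-Body Problem, Lecture Notes in Math. 1719, Springer, 1999.
\bibitem{MMV} R. Moeckel, R. Montgomery and A. Venturelli, From brake to syzygy, Arch. Ration. Mech. Anal. 204 (2012); arXiv:1109.1089.
\bibitem{Mo} R. Montgomery, Dropping bodies, arXiv:2207.02582.
\bibitem{OX} T. Ouyang and Z. Xie, A new variational method with SPBC and many stable choreographic solutions of the Newtonian 4-body problem, arXiv:1306.0119.
\bibitem{Pd} O. Perdomo, A two-parametric family of symmetric planar motions of $2k$ bodies, arXiv:2604.05653.
\bibitem{Pe} L. M. Perko, Second species solutions with an $O(\mu^\nu)$, $0<\nu<1$, near-Moon passage, Celestial Mech. 24 (1981).
\bibitem{RO} A. E. Roy and M. W. Ovenden, On the occurrence of commensurable mean motions in the solar system. The mirror theorem, Mon. Not. R. Astron. Soc. 115 (1955).
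\bibitem{Se} H. Seifert, Periodische Bewegungen mechanischer Systeme, Math. Z. 51 (1948).
\bibitem{St} E. M. Standish, New periodic orbits in the general problem of three bodies, in Periodic Orbits, Stability and Resonances, Reidel, 1970.
\bibitem{SP} V. Szebehely and C. F. Peters, A new periodic solution of the problem of three bodies, Astron. J. 72 (1967).
\end{thebibliography}

\end{document}
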